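\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Bdry}{\mathrm{Bdry}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof that halfspaces are robustly learnable\\ under log-concave marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

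\begin{document}
\maketitle

\begin{abstract}
The \emph{boundary volume} of a classifier at radius $r$ is the probability that the label of a random input can be changed by moving the input a distance of at most $r$. Lange and Vasilyan showed that, under a subgaussian isotropic log-concave marginal on $\R^d$, halfspaces can be agnostically learned in time $d^{\tilde O(1/\eps^2)}$ by a hypothesis of boundary volume $O(r+\eps)$.

We give a short proof of this theorem. The proof also removes their assumption $\eps\ge d^{-1/7}$ and the logarithms in the exponent. It has two steps:
\begin{itemize}
\item[a)] $\ell_1$ regression in the lifted form of Lange, Marcussen and Vasilyan, with robustness enforced exactly by one sum-of-squares constraint, and
\item[b)] rounding at one threshold inside a slab and at another outside it, analyzed by averaging.
\end{itemize}
\end{abstract}

\section{Introduction}

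A classifier $h:\R^d\to\{\pm1\}$ is robust at a point if it is constant on a ball around that point. Its \emph{boundary volume} is the mass of the points at which this fails:
\[
\Bdry_r(h)=\Pr_{x\sim\mcD}\big[\exists z:\ \|z\|\le r\text{ and }h(x+z)\ne h(x)\big].
\]
Under an isotropic log-concave distribution, every halfspace has boundary volume at most $2r$. The standard agnostic learner for halfspaces, $\ell_1$ polynomial regression \cite{KKMS08}, does not inherit this property, since the sign of a polynomial can have a much larger boundary. Lange and Vasilyan \cite{LV25} showed that for subgaussian isotropic log-concave marginals, robustness can be restored at essentially the cost of regression. The subject of this paper is a simpler proof of their theorem.

\subsection{Main result}

\begin{theorem}[Theorem~\ref{thm:main}, informal]
Suppose that the examples have a subgaussian isotropic log-concave marginal on $\R^d$ and arbitrary labels. For all $r,\eps\in(0,1)$, one can find in time $d^{O(1/\eps^2)}$ a hypothesis $h$ with these properties:
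\begin{itemize}
\item \textbf{Accuracy:} its error exceeds that of the best halfspace by at most $O(\eps)$.
\item \textbf{Robustness:} $\Bdry_r(h)\le O(r+\eps)$.
\end{itemize}
\end{theorem}

We quote three textbook results: the bound on the density of a log-concave random variable, the VC inequality, and the ellipsoid method. Everything else is proved here.

\subsection{Technical overview and intermediate results}

\subsubsection{Regression with an exact certificate (Algorithm~\ref{alg:learn})}

The regression in \cite{LV25} controls \emph{random} perturbations, through constraints on noise sensitivity and isolation probability. Each constraint needs its own feasibility and uniform convergence argument. A local corrector is then needed to pass to adversarial perturbations.

We start instead from an idea of Lange, Marcussen and Vasilyan \cite{LMV26}. They fit a polynomial $Q(x,a)$ with one extra variable and predict with $Q(x,0)$. If
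\begin{equation}\label{eq:cone}
\|\nabla_xQ\|\le\partial_aQ\quad\text{everywhere},
\end{equation}
then the prediction stays between $Q(x,-r)$ and $Q(x,r)$ on the ball of radius $r$ around $x$. The average length of this interval is linear in $Q$, so it is easy to keep small. Their analysis does not supply an accurate polynomial satisfying \eqref{eq:cone}. They therefore relax the condition to hold on average under the Gaussian and repair the result by Ornstein--Uhlenbeck smoothing.

Our main observation is that for halfspaces \eqref{eq:cone} can be \emph{strengthened} instead. We require that
\begin{equation}\label{eq:sigma}
\sigma_Q(x,a,v):=(1+\|v\|^2)\,\partial_aQ(x,a)+2\ip{v}{\nabla_xQ(x,a)}
\end{equation}
be a sum of squares of polynomials in $(x,a,v)\in\R^{2d+1}$. This is a semidefinite constraint, it implies \eqref{eq:cone}, and it does not involve the distribution. For a unit vector $u$ and a univariate polynomial $P$,
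\begin{equation}\label{eq:ridge}
Q(x,a)=P(\ip ux+a)\qquad\Longrightarrow\qquad \sigma_Q=P'(\ip ux+a)\,\|u+v\|^2 .
\end{equation}
So all we need is an approximation $P$ to a step function such that $P'$ is a square. The integral of a Jackson-type kernel is one. No smoothing or correction follows the regression.

\subsubsection{Rounding on one slab (Algorithm~\ref{alg:round})}

For a random threshold $t$, the classifier $\sign(Q(x,0)-t)$ is accurate on average and robust on average, but possibly never both at once. As in \cite{LV25}, we use different thresholds in different regions. There the regions come from Carath\'eodory's theorem and a random projection, whose analysis rests on a concentration theorem for projections and on thin-shell estimates.

We work on the sample and along the first coordinate. Start from the most accurate of the robust thresholds. If another threshold exceeds the robustness budget by a factor of about $j$, cut space into $j$ slabs on each of which it is affordable. One of these slabs carries a $1/j$ share of its advantage in accuracy. Since $j$ is less than $1$ on average, the best single slab recovers the whole average advantage.

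\subsection{Verifiable robustness}

Assuming $\mathsf P=\mathsf{BPP}$, \cite{LV25} give a deterministic verifier for the robustness of their hypothesis at a point. Our hypothesis needs no such assumption. Given the Gram matrix of $\sigma_Q$, a verifier checks the sum-of-squares condition by linear algebra and then tests the two conditions of Claim~\ref{clm:boundary} at the point. It never accepts a non-robust point, and the proof of Theorem~\ref{thm:main} bounds the mass of the rejected points by $O(r+\eps)$.

\subsection{Related work}

\noindent\textbf{Learning with small boundary volume.}
The closest works are \cite{LV25} and \cite{LMV26}. The latter competes with all classifiers that have small boundary volume at every radius. It assumes a Gaussian marginal, with a conditional extension to strongly log-concave ones, and for halfspaces it takes time $d^{\tilde O(1/\eps^2+r^2/\eps^4)}$. It thus does not imply the theorem of \cite{LV25}. The extra variable, condition \eqref{eq:cone}, its consequence in Claim~\ref{clm:range}, and the width constraint \eqref{eq:width} are all due to \cite{LMV26}. That paper also has a distribution-free rounding step based on thresholds and a partition, over which we claim no priority.

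\smallskip
\noindent\textbf{Proper learning.}
A learner that outputs a halfspace is automatically robust. Tikhonov and Vasilyan \cite{TV26} give one for the Gaussian marginal, with running time $d^{O(1/\eps^2)}+(1/\eps)^{O(1/\eps^{2.5})}$. We know of no comparable proper learner with error $\opt+\eps$ for the distributions considered here.

\smallskip
\noindent\textbf{Other ingredients.}
The scheme of $\ell_1$ regression, random thresholds and independent repetition is from \cite{KKMS08}. Sum-of-squares constraints on derivatives are standard in shape-constrained regression \cite{CH20}, and \cite{ADV19} connect robust learning to polynomial optimization. Approximation of halfspaces in degree $O(1/\eps^2)$, without logarithms, goes back to \cite{DKN10}. Our approximator integrates a power of $T_n(x)/x$, a classical device that was recently used for halfspaces in \cite{DIKL26}.

\section{Preliminaries}

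Throughout, $d\ge2$, norms are Euclidean, and $\sign(0)=1$. Arithmetic on real numbers has unit cost. We write $\E_S$ for the average over a sample $S$, and $\err_\mcD(h)$ and $\err_S(h)$ for the probability that $h(x)\ne y$ under $\mcD$ and under $S$. The infimum of $\err_\mcD$ over halfspaces is $\opt$.

\subsection{Distributions}

A marginal is \emph{subgaussian} if $\Pr[|\ip ux|>t]\le 2e^{-c_0t^2}$ for all unit $u$ and all $t\ge0$, where $c_0>0$ is an absolute constant. A one-dimensional projection of an isotropic log-concave distribution is isotropic and log-concave, and so has density at most $1$ \cite[Theorem~5.1 and Lemma~5.5]{LoV07}. Hence there is an absolute constant $c\in(0,1]$ such that, for every unit $u$ and every $|a|\le1$, the variable $Z=\ip ux+a$ satisfies
\begin{equation}\label{eq:tame}
Z\text{ has density at most }1\qquad\text{and}\qquad \E\,e^{cZ^2}\le2 .
\end{equation}
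We use no other property of the marginal.

\begin{fact}[VC inequality; see {\cite[Lemma~6.10 and Theorem~6.8]{SB14}}]\label{fact:vc}
Consider the Boolean combinations of at most six sets $\{x\in\R^d:p(x)\ge0\}$ with $\deg p\le k$. This class has VC dimension $O((d+1)^k)$. So an i.i.d.\ sample of size $O(\eps^{-2}((d+1)^k+\log(1/\gamma)))$ has the following property with probability at least $1-\gamma$: for every set in the class, its mass and the error of the classifier it defines are both within $\eps$ of their empirical values.
\end{fact}

\subsection{Certified polynomials and slab classifiers}

\begin{definition}[Certified polynomial]
A polynomial $Q(x,a)$ on $\R^d\times\R$ is \emph{certified} if the polynomial $\sigma_Q$ of \eqref{eq:sigma} is a sum of squares.
\end{definition}

\begin{claim}[Range on a ball]\label{clm:range}
If $Q$ is certified and $\|z\|\le r$, then $Q(x,-r)\le Q(x+z,0)\le Q(x,r)$.
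\end{claim}

\begin{proof}
For unit $v$, the inequality $\sigma_Q\ge0$ says that $\partial_aQ+\ip v{\nabla_xQ}\ge0$. This gives \eqref{eq:cone}, so $Q$ is nondecreasing in the directions $(z,r)$ and $(-z,r)$. Now move from $(x,-r)$ to $(x+z,0)$ and then to $(x,r)$.
\end{proof}

\begin{definition}[Slab classifier]
Let $Q$ be certified, let $t_0,t_1\in[-1,1]$, and let $J\subseteq\R$ be an interval, possibly empty or unbounded. Put $\tau(x)=t_1$ if the first coordinate $x_1$ lies in $J$, and $\tau(x)=t_0$ otherwise. The \emph{slab classifier} $(Q,t_0,t_1,J)$ is
\[
h(x)=\sign\big(Q(x,0)-\tau(x)\big).
\]
It \emph{flags} the point $x$ if $Q(x,-r)<\tau(x)\le Q(x,r)$.
\end{definition}

\begin{claim}[Flags bound the boundary volume]\label{clm:boundary}
If $x$ is not flagged and $x_1$ is farther than $r$ from the endpoints of $J$, then $h$ is constant on the ball of radius $r$ around $x$. Consequently,
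\[
\Bdry_r(h)\le\Pr_{x\sim\mcD}[x\text{ is flagged}]+4r.
\]
\end{claim}

\begin{proof}
The function $\tau$ is constant on this ball. By Claim~\ref{clm:range}, $h=1$ on the ball if $\tau(x)\le Q(x,-r)$, and $h=-1$ on the ball if $\tau(x)>Q(x,r)$. By \eqref{eq:tame}, $x_1$ is within $r$ of an endpoint with probability at most $4r$.
\end{proof}

\section{Results and pseudocode of the main algorithm}

\begin{theorem}[Correctness and complexity of Algorithm~\ref{alg:main}]\label{thm:main}
Let $\eps,r,\delta\in(0,1)$, and let $\mcD$ be a distribution on $\R^d\times\{\pm1\}$ with a subgaussian isotropic log-concave marginal. With probability at least $1-\delta$, \textsc{SlabLearn} returns a hypothesis $h$ with
\[
\err_\mcD(h)\le\opt+24\eps\qquad\text{and}\qquad\Bdry_r(h)\le244(r+\eps).
\]
It uses $\poly\big(d^{1/\eps^2}\log(2/\delta)\big)$ time and samples.
\end{theorem}

Let $n$ be the least odd integer with $n\ge8/(c\eps^2)$. For a large enough absolute constant $C$, set
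\[
k=4n-3,\qquad \beta=80(r+\eps),\qquad L=\lceil\log_2(2/\delta)\rceil,\qquad
m=\big\lceil C\eps^{-2}\big((d+1)^k+\log(2L/\delta)\big)\big\rceil .
\]
We call $Q$ \emph{feasible} for a sample $S$ if it has degree at most $k$, is certified, and satisfies
\begin{equation}\label{eq:width}
\E_S\big[Q(x,r)-Q(x,-r)\big]\le\beta .
\end{equation}
Its loss is $\loss_S(Q)=\frac12\E_S|Q(x,0)-y|$.

\begin{algorithm}[H]
\caption{$\textsc{SlabLearn}(\mcD,\eps,r,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\For{$i=1,\dots,L$}
\State Draw a fresh sample $S_i$ of size $m$.
\State $Q_i\gets\textsc{LearnCertified}(S_i)$. \hfill(Algorithm~\ref{alg:learn})
\State $h_i\gets\textsc{RoundOnSlab}(S_i,Q_i)$. \hfill(Algorithm~\ref{alg:round})
\EndFor
\State \Return the $h_i$ that minimizes $\err_{S_i}(h_i)$.
\end{algorithmic}
\end{algorithm}

The two subroutines are analyzed in Appendices~\ref{sec:learn} and~\ref{sec:round}.

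\begin{theorem}[Correctness of \textsc{LearnCertified}]\label{thm:learn}
\textsc{LearnCertified}$(S)$ runs in time $\poly(m)$ and always returns a feasible $Q$. With probability at least $1/2$ over $S\sim\mcD^m$, it has $\loss_S(Q)\le\opt+23\eps$.
\end{theorem}

\begin{theorem}[Correctness of \textsc{RoundOnSlab}]\label{thm:round}
Let $S$ consist of $m$ labeled points with distinct first coordinates, and let $Q$ be feasible for $S$. In time $\poly(m)$, \textsc{RoundOnSlab}$(S,Q)$ returns a slab classifier $h$ that flags at most $3\beta m$ points of $S$ and has $\err_S(h)\le\loss_S(Q)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Almost surely the first coordinates in each $S_i$ are distinct. By Theorems~\ref{thm:learn} and~\ref{thm:round}, every $h_i$ flags at most a $3\beta$ fraction of $S_i$. Moreover, except with probability $2^{-L}\le\delta/2$, some $h_i$ has $\err_{S_i}(h_i)\le\opt+23\eps$, and then so does the one returned.

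The positive set and the flagged set of $h_i$ are Boolean combinations of at most six polynomial inequalities of degree at most $k$. Apply Fact~\ref{fact:vc} to each $S_i$ with $\gamma=\delta/(2L)$. Except with a further probability $\delta/2$, the returned $h$ has $\err_\mcD(h)\le\opt+24\eps$ and flags a set of mass at most $3\beta+\eps$. Claim~\ref{clm:boundary} gives $\Bdry_r(h)\le3\beta+\eps+4r\le244(r+\eps)$. The running time is $L\cdot\poly(m)$, and $k=O(1/\eps^2)$.
\end{proof}

\begin{remark}[Small radii]
The informal theorem of \cite{LV25} has $O(r)$ where their formal theorem has $O(r+\eps)$. A random shift gives this form too. For $r<\eps\le1/3$, run \textsc{SlabLearn} with radius $2\eps$ and suppose that it succeeds, so that the flagged set $B$ has mass $O(\eps)$. Output $h_s(x)=\sign(Q(x,s)-\tau(x))$ for a uniform $s\in[-\eps,\eps]$. Since $Q$ is nondecreasing in $a$, we have $h_s=h$ outside $B$, so the error is still $\opt+O(\eps)$. The event $Q(x,s-r)<\tau(x)\le Q(x,s+r)$ forces $x\in B$ and confines $s$ to an interval of length $2r$. Claim~\ref{clm:boundary}, applied to the certified polynomial $Q(x,a+s)$, gives $\E_s\Bdry_r(h_s)\le(r/\eps)\Pr[B]+4r=O(r)$. Thus $\Bdry_r(h_s)=O(r)$ with probability $0.99$ over $s$.
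\end{remark}

\appendix

\section{Pseudocode and analysis of LearnCertified}\label{sec:learn}

\begin{algorithm}[H]
\caption{$\textsc{LearnCertified}(S)$}\label{alg:learn}
\begin{algorithmic}[1]
\State If some point of $S$ has norm greater than $2^m$, \Return $Q=0$.
\State Among the feasible $Q$ with coefficients in $[-2^m,2^m]$, \Return one that minimizes $\loss_S(Q)$ to within an additive $\eps$.
\end{algorithmic}
\end{algorithm}

The zero polynomial is feasible, so the output always is. Line~2 is a semidefinite program of size $\poly(m)$. The bounds $2^m$ serve only to make it solvable in time $\poly(m)$, which is a routine check given in Appendix~\ref{sec:solver}.

\subsection{Approximating a step by a polynomial whose derivative is a square}

\begin{lemma}\label{lem:approx}
For every $\theta\in\R$ there is a polynomial $P$ of degree at most $k$, with coefficients of magnitude at most $(2/\eps)^{O(k)}$, such that $P'$ is the square of a polynomial and
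\[
\E\,|P(Z)-\sign(Z-\theta)|\le4\eps\qquad\text{for every $Z$ satisfying \eqref{eq:tame}.}
\]
\end{lemma}

\begin{proof}
If $e^{c\theta^2}>1/\eps$, then $\Pr[|Z|\ge|\theta|]\le2\eps$ by Markov's inequality, and the constant $P=-\sign(\theta)$ works. So assume $e^{c\theta^2}\le1/\eps$.

Let $T_n$ be the Chebyshev polynomial of degree $n$. Since $n$ is odd, $q(w)=T_n(w/n)/w$ is an even polynomial of degree $n-1$, and $|T_n(\sin\varphi)|=|\sin n\varphi|$. We need three bounds.
\begin{itemize}
\item For $0<w\le1$, we have $w\le n\arcsin(w/n)\le\pi/2$, so $q(w)^4\ge(\sin w/w)^4\ge\sin^41>1/2$.
\item For $0<w\le n$, we have $q(w)^4\le w^{-4}$.
\item For $w\ge n$, we have $q(w)^4\le w^{-4}e^{4w^2/n}$, because $|T_n(s)|\le(2s)^n\le e^{ns^2}$ for $s\ge1$.
\end{itemize}
Put $A=\int_0^nq^4\ge1/2$ and $H(w)=A^{-1}\int_0^wq^4$. The polynomial $H$ is odd and nondecreasing, it has degree $k$, and $H(n)=1$. For $w>0$, integrate the second or third bound between $w$ and $n$. Together with oddness, this gives
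\begin{equation}\label{eq:H}
|H(w)-\sign(w)|\le\min(1,|w|^{-3})+n^{-3}e^{4w^2/n}\qquad\text{for all }w.
\end{equation}

Let $P(z)=H((z-\theta)/\eps)$. Its derivative is a positive multiple of a fourth power, and hence a square. The coefficient bound holds because the coefficients of $T_n$ have magnitude at most $3^n$ and $|\theta|=O(1/\eps)$.

Finally, take expectations in \eqref{eq:H} with $w=(Z-\theta)/\eps$. This variable has density at most $\eps$, so the first term contributes at most $\eps\int_\R\min(1,|w|^{-3})\,dw=3\eps$. By the choice of $n$,
\[
4w^2/n\le\tfrac c2(Z-\theta)^2\le cZ^2+c\theta^2,
\]
so the second term contributes at most $2/(n^3\eps)\le\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:learn}}

\begin{proof}
Fix a halfspace $f(x)=\sign(\ip ux-\theta)$ with $\|u\|=1$ and $\err_\mcD(f)\le\opt+\eps$. Take $P$ from Lemma~\ref{lem:approx} and let
\[
Q^*(x,a)=P(\ip ux+a).
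\]
By \eqref{eq:ridge}, $Q^*$ is certified. Its coefficients have magnitude at most $(d/\eps)^{O(k)}\le2^m$. Applying the lemma to $Z=\ip ux+a$ for $a\in\{0,r,-r\}$ gives
\begin{align*}
\E\,|Q^*(x,0)-f(x)|&\le4\eps,\\
\E\,[Q^*(x,r)-Q^*(x,-r)]&\le2\Pr\big[|\ip ux-\theta|\le r\big]+8\eps\le4r+8\eps\le\beta/10 .
\end{align*}
Both integrands are nonnegative, the second because $P$ is nondecreasing. Each of the following four events therefore has probability at least $9/10$:
\[
\E_S|Q^*(x,0)-f(x)|\le40\eps,\qquad Q^*\text{ satisfies \eqref{eq:width}},\qquad
\max_{x\in S}\|x\|\le2^m,\qquad \err_S(f)\le\opt+2\eps .
\]
For the first three this is Markov's inequality, with $\E\|x\|^2=O(d)$ for the third. For the last it is Chebyshev's inequality. When all four occur, the algorithm reaches line~2, where $Q^*$ is a candidate with
\[
\loss_S(Q^*)\le\err_S(f)+\tfrac12\E_S|Q^*(x,0)-f(x)|\le\opt+22\eps .
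\]
The loss of the output is larger by at most $\eps$.
\end{proof}

\section{Pseudocode and analysis of RoundOnSlab}\label{sec:round}

\begin{algorithm}[H]
\caption{$\textsc{RoundOnSlab}(S,Q)$}\label{alg:round}
\begin{algorithmic}[1]
\State Among the slab classifiers $(Q,t_0,t_1,J)$ that flag at most $3\beta m$ points of $S$, \Return one that minimizes $\err_S$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The labels and flags on $S$ depend only on which first coordinates lie in $J$, and on how $t_0$ and $t_1$ compare with the $3m$ numbers $Q(x,0)$, $Q(x,\pm r)$ for $x\in S$. So there are $O(m^4)$ cases to try, and it suffices to show that a good slab classifier exists.

For $t\in[-1,1]$, let
\[
f_t(x)=\sign(Q(x,0)-t)\qquad\text{and}\qquad B_t=\{x\in S:\ Q(x,-r)<t\le Q(x,r)\}.
\]
Draw $t$ uniformly. We have $f_t(x)\ne y$ only if $t$ lies between $Q(x,0)$ and $y$, and $x\in B_t$ only if $t$ lies in an interval of length $Q(x,r)-Q(x,-r)\ge0$. With \eqref{eq:width}, this gives
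\[
\E_t\,\err_S(f_t)\le\loss_S(Q)\qquad\text{and}\qquad\E_t|B_t|\le\beta m/2 .
\]
Put $M=\lfloor\beta m\rfloor$ and $j_t=\lfloor|B_t|/M\rfloor$. Since $\beta m\ge1$, we have $M>\beta m/2$, so $\E_t\,j_t<1$. In particular, some thresholds have $j_t=0$. Let $t_0$ minimize $\err_S(f_t)$ among them.

A \emph{patch} is a pair $(t,J)$ such that at most $2M$ points of $B_t$ have their first coordinate in the interval $J$. Its \emph{gain} is the decrease in $\err_S$ when $f_{t_0}$ is replaced by $f_t$ on the slab $\{x_1\in J\}$. Let $(t_1,J)$ be a patch with the largest gain, and call this gain $\Delta$. The empty interval is allowed, so $\Delta\ge0$. We claim that
\begin{equation}\label{eq:gain}
\err_S(f_{t_0})-\err_S(f_t)\le j_t\,\Delta\qquad\text{for every }t\in[-1,1].
\end{equation}
If $j_t=0$, this holds by the choice of $t_0$. Otherwise $|B_t|<(j_t+1)M\le2Mj_t$. As the first coordinates are distinct, $\R$ splits into $j_t$ intervals that each form a patch with $t$. Their gains add up to the left side of \eqref{eq:gain}, and each is at most $\Delta$.

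Let $h$ be the slab classifier $(Q,t_0,t_1,J)$. Averaging \eqref{eq:gain} over $t$ gives
\[
\err_S(h)=\err_S(f_{t_0})-\Delta\le\E_t\,\err_S(f_t)\le\loss_S(Q).
\]
It flags fewer than $M$ points of $S$ outside the slab and at most $2M$ inside, so at most $3\beta m$ in all.
\end{proof}

\section{Solving the semidefinite program}\label{sec:solver}

Here we check that line~2 of Algorithm~\ref{alg:learn} takes time $\poly(m)$, with the constraints met exactly.

\begin{fact}[Ellipsoid method; see {\cite[Theorem~2.4]{Bub15}}]\label{fact:ellipsoid}
Let $K\subset\R^N$ be a closed convex set that lies within distance $R$ of the origin and contains a ball of radius $1/R$. Let $F$ be convex with $|F|\le R$ on $K$. Given a separation oracle for $K$ and the values and subgradients of $F$, one can find a point of $K$ at which $F\le\min_KF+\eps$ in $\poly(N,\log(R/\eps))$ steps.
\end{fact}

Write $k=2\ell+1$. Let $b$ be the tensor product of the vector of monomials of degree at most $\ell$ in $(x,a)$ with the vector $(1,v_1,\dots,v_d)$. If $\deg Q\le k$, then $\sigma_Q$ has degree at most $2\ell$ in $(x,a)$ and at most $2$ in $v$. So $Q$ is certified if and only if $\sigma_Q=b^\top Gb$ for some $G\succeq0$.

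We work in the linear space of pairs $(Q,G)$ with $\deg Q\le k$, $G$ symmetric and $\sigma_Q=b^\top Gb$. Its dimension is $\poly(m)$. Let $K$ be the subset defined by $G\succeq0$, by \eqref{eq:width} and by the coefficient bound. Gaussian elimination on $G$ and the explicit linear constraints give a separation oracle. On $K$ the loss is at most $2^{\poly(m)}$. It remains to show that the two radius conditions hold with $R=2^{\poly(m)}$. We use that a positive definite rational matrix of bit size $\poly(m)$ has least eigenvalue at least $2^{-\poly(m)}$, as one sees from its determinant.

\smallskip
\noindent\textbf{Outer ball.}
Let $\Sigma$ be the integral of $bb^\top$ over $[0,1]^{2d+1}$, which is such a matrix. For $(Q,G)\in K$,
\[
\lambda_{\min}(\Sigma)\operatorname{tr}G\le\operatorname{tr}(G\Sigma)=\int_{[0,1]^{2d+1}}\sigma_Q\le2^{\poly(m)}.
\]
Hence $G$, like $Q$, has norm at most $2^{\poly(m)}$.

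\smallskip
\noindent\textbf{Inner ball.}
Let $(u,\theta)$ be uniform in $[0,\frac1{2d}]^{d+1}$, and let $g$ be the coefficient vector of $(\ip ux+a+\theta)^\ell$ as a polynomial in $(x,a)$. By \eqref{eq:sigma}, the pair
\[
Q_0=\E\,(\ip ux+a+\theta)^k,\qquad
G_0=k\,\E\left[gg^\top\otimes\begin{pmatrix}1&u^\top\\ u&I\end{pmatrix}\right]
\]
lies in our space. The block matrix is at least $\frac12I$, because $\|u\|\le\frac12$. The entries of $g$ are nonzero multiples of distinct monomials in $(u,\theta)$, so $\E\,gg^\top\succ0$. Thus $G_0\succ0$, and both $Q_0$ and $G_0$ are rational of bit size $\poly(m)$. The sample points have norm at most $2^m$, and $\beta\ge1/m$. So for a suitable $\lambda=2^{-\poly(m)}$, the point $\lambda(Q_0,G_0)$ satisfies every inequality defining $K$ with slack $2^{-\poly(m)}$. It is therefore the center of a ball of radius $2^{-\poly(m)}$ inside $K$, and Fact~\ref{fact:ellipsoid} applies.

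\end{document}
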